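# Large-degree asymptotics of rational Painlevé III solutions without Riemann–Hilbert analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bothner and Miller showed that the rational solutions of Painlevé III are asymptotically algebraic outside an eye-shaped region and asymptotically elliptic inside it. We give a short proof of both statements, with the same $O(1/n)$ error and the same uniformity. Outside the eye the proof is one contraction mapping. Inside, the classical Liouville–Green theorem locates a single zero of the solution, and Gronwall's inequality does the rest.

## 1. Results

For $n\ge1$ and $m\in\mathbb C$, let $u_n(x;m)$ be the unique rational solution of
$$u''=\frac{u'^2}{u}-\frac{u'}x+\frac{4(n+m)u^2+4(n-m)}x+4u^3-\frac4u \tag{1}$$
with $u(\infty)=1$ (see [2]). Throughout, $m$ is fixed and
$$X=2x,\qquad Y=2y,\qquad \mu=m+\tfrac12,\qquad N=n+\tfrac12 .$$

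**The eye.** On $\mathbb C\setminus[-i,i]$ define, with principal branches, the odd function
$$\eta(Z)=Z\sqrt{1+Z^{-2}}-\operatorname{arsinh}(1/Z),\qquad \eta'(Z)=\sqrt{1+Z^{-2}} .$$
This is the standard map of Bessel function theory [13, Ch. 10]. It takes the right half-plane conformally onto $\{\operatorname{Re}\eta>0\}\cup\{|\operatorname{Im}\eta|<\pi/2\}$. Put
$$\mathcal E_R=\{Y:\operatorname{Re}Y>0,\ \operatorname{Re}\eta(Y)<0\},\qquad \mathcal E=\overline{\mathcal E_R\cup(-\mathcal E_R)} .$$
Then $\mathcal E_R$ is simply connected, and $\eta$ maps $\mathbb C\setminus\mathcal E$ conformally onto $\mathbb C\setminus[-\frac{i\pi}2,\frac{i\pi}2]$. The sets $E$ and $E_{\rm R}$ of [1] are $\frac12\mathcal E$ and $\frac12\mathcal E_R$.

**Theorem A** ([1, Theorem 1]). *For every $m\in\mathbb C$, uniformly for $Y$ bounded away from $\mathcal E$,*
$$u_n(ny;m)=\sqrt{1+Y^{-2}}-Y^{-1}+O(1/n).$$

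For the interior, consider the curve and differentials
$$R^2=(1-s)Q(s),\quad Q=(1+Y^2s)(1-s)+hs,\qquad \omega=\frac{R\,ds}{2s(1-s)},\quad d\tau=\frac{Y\,ds}{2R}. \tag{2}$$
Section 4 constructs a real-analytic function $h=h(Y)$ on $\mathcal E_R$ for which the curve is elliptic and all periods of $\omega$ are imaginary. It also fixes a basis of cycles. Let $I_1,I_2$ and $\Omega_1,\Omega_2$ be the corresponding periods of $\omega$ and $d\tau$. Let $U(\tau)$ be the solution of
$$U'^2=\Big(1-U^2-\frac{2U}Y\Big)^2-\frac{4hU^2}{Y^2},\qquad U(0)=0,\quad U'(0)=1. \tag{3}$$
Finally, set
$$\theta_1=i\pi\mu-NI_1,\qquad \theta_2=-\log(e^{2\pi i\mu}-1)-NI_2,\qquad \tau_n=y+\frac{\theta_1\Omega_2-\theta_2\Omega_1}{2\pi i}. \tag{4}$$

**Theorem B** ([1, Theorem 2]). *Let $m\notin\mathbb Z+\frac12$. The function $U$ is a nonconstant elliptic function with periods $\Omega_1,\Omega_2$, and*
$$u_n(ny+w;m)=U(2w-\tau_n)+O(1/n),$$
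$$u_n(-ny-w;-m)=1/U(2w-\tau_n)+O(1/n).$$
*The estimates are uniform for $(Y,w)$ in compact subsets of $\mathcal E_R\times\mathbb C$, provided $2w-\tau_n$ stays at distance at least $\epsilon>0$ from the zeros and poles of $U$.*

In [1] the leading term is written as a quotient of theta functions. The appendix checks that this quotient is exactly $U(2w-\tau_n)$. The further results of [1], on pole density and on the fine structure for half-integer $m$, are not treated here.

### Previous work and what is new

Both theorems are due to Bothner and Miller [1], and theirs is the only proof I know. Later work [3] treats the different scaling $x=O(1/n)$.

The proof in [1] starts from the Riemann–Hilbert representation of Bothner, Miller and Sheng [2]. It uses a $g$-function, a Szegő function, lens deformations, a parabolic-cylinder parametrix, four Airy parametrices, a theta-function parametrix and small-norm theory. In the arXiv version, several facts about contour topology are read from computed plots.

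What is new here is the proof, together with the closed form (4) of the phase. It needs no Riemann–Hilbert problem, no local model at a turning point or singular point, and no numerics. The required topology is proved in Section 4.

Several ideas are borrowed:

- Deriving Lax pairs from Padé approximation goes back to Laguerre; see Nuttall [4] and Yamada [5].
- Our Padé problem is suggested by the Schur function formula of Kajiwara and Masuda [6] and by the Hankel determinants of [7, 8].
- Locating poles of Painlevé functions by two WKB quantization conditions is Masoero's method [9, 10].
- The use of Wronskian cross-ratios follows [9, 11].
- Justifying direct monodromy asymptotics by a fixed point is an idea of Kitaev [12].

## 2. A Padé problem

Let $\sigma_1,\sigma_3$ be the Pauli matrices, and put
$$\xi(z)=Xz+\mu\operatorname{artanh}z .$$
For $k=n-1$ and $k=n$, seek a monic polynomial $P_k$ of degree $k$ with
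$$e^{\xi(z)}P_k(z)-e^{-\xi(z)}P_k(-z)=O(z^{2k+1}),\qquad z\to0. \tag{5}$$
The left side is odd, so (5) is a $k\times k$ linear system with coefficients polynomial in $X$. Call $X$ *good* if both systems are solvable.

Write $\{F,G\}=F(z)G(-z)-F(-z)G(z)$. At a good $X$, comparing the degree with the order of vanishing gives
$$\{P_{n-1},P_n\}=2(-1)^nz^{2n-1}. \tag{6}$$
If a polynomial $F$ of degree less than $k$ satisfies (5), the same comparison gives $\{F,P_{n-1}\}=\{F,P_n\}=0$. Then $F=0$ by (6). So both systems are nonsingular at a good $X$.

All large $X$ are good. Indeed, in the variable $\zeta=Xz$ the systems converge as $X\to\infty$ to those for $\xi=\zeta$. These are solved by
$$e^\zeta P_k=\zeta^{2k+1}(\zeta^{-1}\partial_\zeta)^k(e^\zeta/\zeta),$$
and so they are nonsingular. Hence the coefficients of $P_k$ are rational in $X$, and $P_k(z)\to z^k$ as $X\to\infty$.

At a good $X$ define
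$$\Phi=z^{-n}\begin{pmatrix}zP_{n-1}(z)&zP_{n-1}(-z)\\ P_n(z)&P_n(-z)\end{pmatrix}e^{\xi\sigma_3},\qquad \det\Phi=2(-1)^n .$$

**Lemma 1.** *We have $u_n=P_n(1)/P_{n-1}(1)$. Moreover $z\Phi_z=A\Phi$, where*
$$A=n\sigma_3+Xz\sigma_1+\frac z{1-z^2}\begin{pmatrix}bz&c\\ d&-bz\end{pmatrix} \tag{7}$$
*and $b,c,d$ are rational in $X$. The functions $u=u_n$ and $c=c_n$ satisfy*
$$\begin{aligned}Xu_X&=X(1-u^2)-2(n-\mu)u-2cu^2,\\ Xc_X&=2(n-\mu)c+2(X+c)cu-2\mu X.\end{aligned} \tag{8}$$

*Proof.* The matrices $A=z\Phi_z\Phi^{-1}$ and $L=\Phi_X\Phi^{-1}$ are traceless and rational in $z$. Since $\Phi(-z)=(-1)^{n+1}\sigma_3\Phi(z)\sigma_1$, their diagonal entries are even and their off-diagonal entries are odd.

Subtract the second column of $\Phi$ from the first. By (5), the result is $H(z)z^{n\sigma_3}$, with $H$ holomorphic and $H(0)$ diagonal and invertible. So $A$ and $L$ are holomorphic at $0$, and $A(0)=n\sigma_3$.

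The matrix $J=\Phi\sigma_3\Phi^{-1}$ is holomorphic for $z\neq0$. At infinity it equals $\sigma_1+v\sigma_3/z+O(z^{-2})$ for some $v=v(X)$. Both $L-zJ$ and $A-z\xi'J$ are holomorphic for $z\ne0$ and vanish at infinity. Liouville's theorem now gives (7), together with
$$L=z\sigma_1+v\sigma_3,\qquad \begin{pmatrix}b&c\\ d&-b\end{pmatrix}=\mu J(1),\qquad Xv=n-b .$$

Put $u=P_n(1)/P_{n-1}(1)$. The matrix $J(1)$ fixes $(1,u)^T$, so $b=\mu-cu$. At $z=1$, the equations $\Phi_X=L\Phi$ and $J_X=LJ-JL$ give
$$u_X=1-u^2-2vu,\qquad c_X=2vc-2b.$$
This is (8).

From (8) we get $(cu)_X=c(1+u^2)-2\mu u$, and then
$$(X\partial_X)^2\log u=2X\big((n+m)u+(n-m)u^{-1}\big)+X^2(u^2-u^{-2}).$$
This is (1). Since $u$ is rational and tends to $1$, it equals $u_n$. ∎

Both theorems rest on the following converse.

**Lemma 2.** *Take any $X\ne0$ and $b,c,d\in\mathbb C$, and define $A$ by (7). Then every solution of $z\varphi'=A\varphi$ is meromorphic at $0$. Suppose a solution $\varphi\neq0$ has these two properties:*

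1. *$z^ne^{-\xi}\varphi$ is holomorphic on some connected open set containing $1$ and $-1$.*
2. *Some continuation of $\varphi$ decays as $Xz\to-\infty$.*

*Then, at this value of $X$, we have $u_n=(\varphi_2/\varphi_1)(1)$ and $c_n=c$.*

*Proof.* Let $\mathbf e_1,\mathbf e_2$ be the standard basis. One Frobenius solution at $0$ begins with $z^n\mathbf e_1$. Seek another of the form $\sum_k a_kz^{k-n}$ with $a_0=\mathbf e_2$. By parity we may take $a_k$ parallel to $\mathbf e_2$ for even $k$ and to $\mathbf e_1$ for odd $k$. The recursion then divides by $k$ or by $k-2n$ respectively, and neither is zero. So all solutions are meromorphic at $0$, with leading term a multiple of $z^n\mathbf e_1$ or $z^{-n}\mathbf e_2$.

Hence $\Pi=z^ne^{-\xi}\varphi$ continues holomorphically along every path in $\mathbb C\setminus\{\pm1\}$. Loops in the given open set generate the fundamental group of $\mathbb C\setminus\{\pm1\}$, so $\Pi$ is entire.

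At infinity the system is
$$\varphi'=\big(X\sigma_1+(n-b)\sigma_3/z+O(z^{-2})\big)\varphi.$$
It has a formal solution $e^{Xz}((1,1)^T+O(1/z))$. By the classical theory of irregular singular points [14, §12], the decaying solution has this expansion, up to a constant factor, on closed subsectors of $|\arg(-Xz)|<3\pi/2$. These cover a neighbourhood of infinity. Since also $\Pi_1(0)=0$, after scaling we have $\Pi=(zP_{n-1},P_n)^T$ with $P_k$ monic of degree $k$.

The function $\tilde\varphi(z)=(-1)^{n+1}\sigma_3\varphi(-z)$ is also a solution, and $\varphi-\tilde\varphi$ has no $z^{-n}$ term. So $\varphi-\tilde\varphi=(O(z^n),O(z^{n+1}))^T$, which is (5). Thus $X$ is good, $(\varphi,\tilde\varphi)=\Phi$, and Lemma 1 applies. ∎

## 3. Proof of Theorem A

The ratio $r=\varphi_2/\varphi_1$ obeys the Riccati equation
$$r_z=X(1-r^2)-\frac{2nr}z+\frac{d-2bzr-cr^2}{1-z^2}.$$
We let $r$ choose its own parameters. Write $r_\pm$ for its values at $z=\pm1$, and put
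$$c=\frac{2\mu}{r_++r_-},\qquad b=\frac c2(r_--r_+),\qquad d=c\,r_+r_- . \tag{9}$$
With $X=nY$ and $Z=Yz$, partial fractions turn the equation into
$$r_Z=n\Big(1-r^2-\frac{2r}Z\Big)+\mathcal N(r), \tag{10}$$
where
$$\mathcal N(r)=\frac{\mu}{r_++r_-}\Big[\frac{r-r_+}{Z-Y}(r+r_-)-\frac{r-r_-}{Z+Y}(r+r_+)\Big].$$
The poles have become difference quotients. The coefficient of $n$ vanishes at $r_0=\eta'(Z)-1/Z$. For $r=r_0+\rho$, equation (10) reads
$$\frac{d\rho}{d\eta}+2n\rho=\frac{\mathcal N(r_0+\rho)-r_0'-n\rho^2}{\eta'}=:\mathcal F(\rho). \tag{11}$$

**The domain.** Since $Y$ is bounded away from $\mathcal E$, there is a fixed $\varepsilon>0$ such that $\pm\eta(Y)$ lie at distance at least $3\varepsilon$ from $[-\frac{i\pi}2,\frac{i\pi}2]$.

Remove from the $\eta$-plane the closed rhombus with vertices $\pm\varepsilon$ and $\pm i(\frac\pi2+\varepsilon)$. Remove also one of the two rays $\varepsilon+(1\pm i)[0,\infty)$, choosing one at distance at least $\varepsilon$ from both points $\pm\eta(Y)$. What remains is a simply connected domain $\mathcal D$, which we also view in the $Z$-plane.

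In the supremum norm on bounded holomorphic functions on $\mathcal D$, the following hold uniformly in $Y$.

- The functions $r_0$, $r_0'$ and $1/\eta'$ are bounded. The sum $r_0(Y)+r_0(-Y)=2\eta'(Y)$ is bounded away from zero.
- The domain contains discs of fixed radius about $Z=\pm Y$. By the maximum principle, the two difference quotients are bounded operators. So $\mathcal N$ is bounded and Lipschitz on a fixed ball about $r_0$.
- Each point is reached from $\operatorname{Re}\eta=-\infty$ by a path in $\mathcal D$ that is a graph of bounded slope over the real axis. One goes horizontally, and then parallel to the upper or lower boundary of the removed set. Therefore the operator
$$\mathcal KF(\eta)=\int_{-\infty}^\eta e^{-2n(\eta-t)}F(t)\,dt$$
has norm $O(1/n)$.

**The contraction.** Consider the ball $\|\rho\|\le C_1/n$. For large $n$, the map $\mathcal K\mathcal F$ is bounded there by $C_0(1+C_1^2/n)/n$, and its Lipschitz constant is at most $C_0(1+C_1)/n$. Here $C_0$ does not depend on $C_1$. Taking $C_1=2C_0$, we obtain a fixed point. It solves (11), so $r=r_0+O(1/n)$ solves (10).

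**Identification.** Define $b,c,d$ by (9), and put $\varphi=\varphi_1\cdot(1,r)^T$, where
$$\frac{d}{dz}\log\varphi_1=\frac nz+Xr+\frac{bz+cr}{1-z^2}.$$
Then $z\varphi'=A\varphi$. By (9), $bz+cr=\mu$ at both points $z=\pm1$. So $e^{-\xi}\varphi$ is holomorphic on $\mathcal D$.

As $Z\to-\infty$ we have $r_0\to1$, so $\varphi$ decays. Lemma 2 gives $u_n(ny;m)=r_+=r_0(Y)+O(1/n)$. ∎

## 4. The Boutroux curve

Call $(Y,h)$ a *Boutroux pair* if the cubic in (2) has three distinct roots $1,s_1,s_2$ and all periods of $\omega$ are imaginary. The form $\omega$ has residues $\pm\frac12$ over $s=0$ and a double pole at infinity. Differentiating (2) gives
$$\partial_h\omega=\frac{d\tau}{2Y},\qquad \partial_Y\omega=(1-s)\,d\tau . \tag{12}$$
The two basic periods of $d\tau$ are independent over $\mathbb R$. By the implicit function theorem, the Boutroux pairs therefore form locally the graph of a real-analytic function $h(Y)$.

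### The zero set

For a Boutroux pair, the function $G(s)=|\operatorname{Re}\int_1^s\omega|$ is single-valued and vanishes at the three roots. In suitable local coordinates at $1$, $s_j$ and $\infty$, it equals $|\operatorname{Re}\zeta^{1/2}|$, $|\operatorname{Re}\zeta^{3/2}|$ and $|\operatorname{Re}\zeta^{-1/2}|$ respectively. Elsewhere its zero set is smooth.

So the zero set is a graph on the sphere with vertices $1,s_1,s_2,\infty$ of degrees $1,3,3,1$, possibly with additional closed curves. By Euler's formula, the number of faces exceeds the number of components by one.

By the maximum principle, every face contains $0$ or touches $\infty$. So there are at most two faces. Hence the graph is connected and has exactly one cycle, which separates $0$ from $\infty$.

Call the pair *admissible* if $1$ lies on the same side of the cycle as $0$. In that case the cycle passes through both $s_1$ and $s_2$. We number them so that the remaining edges join $1$ to $s_1$ and $s_2$ to $\infty$.

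The local coordinates above vary continuously with the pair, so nearby Boutroux pairs have nearby, isotopic graphs. In particular, admissibility is locally constant.

For an admissible pair, lift the graph by $s=z^2$. Then
$$\omega=\sqrt f\,dz,\qquad f=Y^2+\frac1{z^2}+\frac h{1-z^2},$$
and the lifted graph has the following shape.

```
                      ∞
                      |
            .------- z2 -------.
     -e_-  /                    \  e_+
          /          D0          \
 -D    -z1 ---- -1    0    1 ---- z1     D
          \                      /
     -e_+  \                    /  e_-
            '------ -z2 -------'
                      |
                      ∞
```

The faces $D_0$, $D$ and $-D$ are simply connected. The edges $e_-$ (from $-z_2$ to $z_1$) and $e_+$ (from $z_1$ to $z_2$) run counterclockwise about $D_0$. We call the edge from $1$ to $z_1$ the *slit*.

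Choose the branch of $\omega$ with $\operatorname{Re}\omega=-dG$ on $D_0$, so that $\omega\sim dz/z$ at $0$. It continues across both $e_\pm$ to the branch with $\operatorname{Re}\omega=dG$ on $D$. Define
$$I_1=\oint\omega\quad\text{(clockwise about the slit)},\qquad I_2=2\int_{e_+}\omega,$$
and define $\Omega_1,\Omega_2$ in the same way from $d\tau$. The two cycles form a homology basis of the curve, because the two arcs share exactly one endpoint. All four periods extend holomorphically to nearby $(Y,h)$.

### Existence

**Proposition 3.** *There is a unique continuous function $h$ on $\mathcal E_R$, positive for real $Y$, such that every $(Y,h(Y))$ is a Boutroux pair. These pairs are admissible. For them, $\sqrt f\to Y$ at infinity in $D$, and $\operatorname{Im}(\Omega_2/\Omega_1)>0$.*

*Proof.* **Real $Y$.** For $h>0$ the roots satisfy $s_2<0<1<s_1$, and $\omega$ is imaginary on $[1,s_1]$. So the Boutroux condition is
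$$F(h):=\mathrm{p.v.}\!\int_{s_2}^1\sqrt{\frac{Q}{1-s}}\;\frac{ds}{2s}=0 .$$
We have $F(0)=\eta(Y)<0$. The derivative $F'=\int_{s_2}^1ds/(4|R|)$ is positive, and it is at least a constant times $h^{-1/2}$ for large $h$. So $F$ has exactly one positive zero.

At this zero, $G>0$ on $(0,1)$, so the pair is admissible. Also $D\supset(z_1,\infty)$, so $\sqrt f\to Y$ there. For nearby real $h$ we have $I_1=2i\int_1^{s_1}|\omega|$ and $\operatorname{Re}I_2=-2F$. By (12), $\Omega_1\in i\mathbb R_+$ and $\operatorname{Re}\Omega_2<0$. Thus $\operatorname{Im}(\Omega_2/\Omega_1)>0$.

**No degeneration.** Let $(Y_k,h_k)$ be admissible pairs with $Y_k\to Y\in\mathcal E_R$. We show that a subsequence converges to an admissible pair.

Along $\partial D_0$ we have $\omega=i|\omega|$. By the residue theorem, the slit therefore has $|\omega|$-length at most $2\pi$. Suppose $h_k\to\infty$. Then the roots of $Q$ tend to $0$ and $\infty$, so the slit crosses the annulus $\frac14\le|s-1|\le\frac12$. There $|\omega/ds|\to\infty$ uniformly, a contradiction. So we may assume $h_k\to h\in\mathbb C$.

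Away from $0$ and $\infty$ we have the uniform bound $|\omega/ds|=O(|s-1|^{-1/2})$. Hence the equalities $\operatorname{Re}\int_1^{s_j}\omega=0$ pass to the limit. There are two possible collisions of roots.

*A root of $Q$ equals $1$.* Then $h=0$, the other root is $-Y^{-2}$, and $\omega=\pm d\eta(Yz)$. We obtain $\operatorname{Re}\eta(Y)=0$, which is false.

*The roots of $Q$ coincide.* Then $Q=(1-s/s_1)^2$ and $Y=\pm i/s_1$. With $t=\sqrt{1-s}$,
$$\omega=\pm d\big(t/s_1-\operatorname{artanh}t\big).$$
Write $1/s_1=\cosh^2\frac{\alpha+i\beta}2$ with $\alpha,\beta$ real. The condition $\operatorname{Re}\int_1^{s_1}\omega=0$ becomes $\sinh\alpha\cos\beta=\alpha$. Since $Y$ is not imaginary, $\alpha\neq0$. Therefore
$$|Y|=\frac{\cosh\alpha+\cos\beta}2\ge\frac12\Big(\frac{\sinh\alpha}\alpha+\frac\alpha{\sinh\alpha}\Big)\ge1 .$$
But $|Y|<1$ on $\mathcal E_R$. Indeed, with $a=\operatorname{Re}\operatorname{arsinh}(1/Y)>0$, we have $\operatorname{Re}\eta(Y)=\frac12|Y|^2\sinh2a-a$.

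So the limit is a Boutroux pair, and it is admissible by local constancy.

**Conclusion.** The projection from admissible pairs over $\mathcal E_R$ to $\mathcal E_R$ is a proper local homeomorphism. It is therefore a covering, and it is trivial because $\mathcal E_R$ is simply connected. Take the sheet containing the real solutions. The two sign statements persist by continuity, and uniqueness follows from local uniqueness. ∎

## 5. Proof of Theorem B

We look for a zero of $u_n$. Take $b=\mu$ and $d=0$ in (7). Then $z\varphi'=A\varphi$ is equivalent to
$$\varphi_2=\psi,\qquad X\varphi_1=\psi'+\Big(\frac nz+\frac{\mu z}{1-z^2}\Big)\psi, \tag{13}$$
$$\psi''=(N^2f+g)\psi,\qquad g=-\frac1{4z^2}+\frac{\mu(\mu-2)}{(1-z^2)^2}. \tag{14}$$
Here the parameters $(Y,h)$ in $f$ are related to $(X,c)$ by
$$X=NY,\qquad Xc+2n\mu+\mu-\mu^2=N^2h . \tag{15}$$

Fix $Y_0\in\mathcal E_R$ and the graph belonging to $(Y_0,h(Y_0))$. Let $(Y,h)$ range over a small fixed neighbourhood of that pair. By compactness, it suffices to prove estimates that are uniform on such a neighbourhood.

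We work in the space of solutions of (14) on $D_0$, which are meromorphic by Lemma 2. We use the following notation.

- $\psi_0$ is a solution of order $z^{n+1}$ at $0$.
- $\Psi_\pm$ are the continuations across $e_\pm$ of a solution on $D$ that decays as $Yz\to+\infty$.
- $M$ is continuation counterclockwise about the slit, so that $\Psi_+=M\Psi_-$.
- $T\psi(z)=(-1)^n\psi(-z)$.

Writing $[\cdot,\cdot]$ for the Wronskian, put
$$\chi_1=\frac{[\psi_0,\Psi_+]}{[\psi_0,\Psi_-]},\qquad \chi_2=\frac{[\psi_0,T\Psi_-]\,[\Psi_+,M\psi_0]}{[\psi_0,M\psi_0]\,[\Psi_+,T\Psi_-]}.$$
These ratios do not depend on normalizations, and they are continuous in $(Y,h)$.

### Step 1. Asymptotics of the ratios

**Lemma 4.** *For large $N$ all six Wronskians are nonzero, and*
$$\chi_1=e^{NI_1}\big(1+O(1/N)\big),\qquad \chi_2=-e^{NI_2}\big(1+O(1/N)\big).$$

*Proof.* Let $w_\pm=f^{-1/4}\exp(\pm N\int\omega)$, so that $[w_+,w_-]=-2N$. We use the Liouville–Green theorem [13, Ch. 6, Theorem 11.1]:

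> Suppose that $f\ne0$ along a path, that $\operatorname{Re}\int\omega$ increases along it, and that
> $$\mathcal V=\int\big|f^{-1/4}(f^{-1/4})''-gf^{-1/2}\big|\,|dz|<\infty.$$
> Then (14) has solutions $w_\pm(1+\varepsilon_\pm)$ for which $|\varepsilon_\pm|$ and $|\varepsilon_\pm'/(N\sqrt f)|$ are at most $e^{\mathcal V/N}-1$ on the path. Moreover $\varepsilon_+\to0$ at the initial end and $\varepsilon_-\to0$ at the final end.

Through an interior point of any edge, draw the curve on which the unperturbed form $\omega$ is real. On each side of the edge, $G$ increases along this curve at unit rate in the metric $|\omega|$. So the curve stays in the adjacent face and tends to its *centre*. The centre is $0$ for $D_0$, and it is $Y_0z=\pm\infty$ for $\pm D$.

Along the curve, the ratio of the perturbed to the unperturbed $f$ is uniformly close to $1$. So $\operatorname{Re}\int\omega$ remains monotone. The integrand of $\mathcal V$ is $O(z^{-2})$ at infinity. It is $O(z)$ at $0$, where the two terms $-1/(4z)$ cancel. Hence $\mathcal V=O(1)$.

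In each face, one of $w_\pm$ decays towards the centre. It is single-valued there away from the vertices; in $D_0$ it behaves like $z^{n+1}$. Normalize the decaying solution of the face to be asymptotic to it.

When we continue $w_\pm$ across an edge, the decaying one switches. By the theorem, the normalized solutions on the two sides, taken in the order $+,-$, have Wronskian
$$-2N\big(1+O(1/N)\big). \tag{16}$$

*A counterclockwise loop about the slit* visits $D_0,D,D_0$. It encloses one zero and one pole of $f$, so it multiplies $w_+$ by $\Lambda=e^{-NI_1}$. Both $[\psi_0,\Psi_-]$ and $[\Lambda\psi_0,\Psi_+]$ have the form (16). This gives the formula for $\chi_1$.

*A counterclockwise loop about $e_+$* crosses the slit, $e_-$, the edge from $z_2$ to $\infty$, and $-e_-$, in that order. It visits $D_0,D_0,D,-D,D_0$. It encloses two zeros of $f$, so it multiplies $w_+$ by $\Lambda=-e^{-NI_2}$.

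This loop encloses no singular point of (14). The normalized solutions met along it are therefore $\psi_0,\psi_1,\psi_2,\psi_3,\Lambda\psi_0$, where $\psi_1,\psi_2,\psi_3$ are multiples of $M\psi_0,\Psi_+,T\Psi_-$ respectively. Each of
$$[\psi_0,\psi_1],\qquad[\psi_2,\psi_1],\qquad[\psi_2,\psi_3],\qquad[\Lambda\psi_0,\psi_3]$$
has the form (16). So $\chi_2=\Lambda^{-1}(1+O(1/N))$. ∎

### Step 2. An exact criterion for a zero

Put $q=e^{i\pi\mu}$. The hypothesis $m\notin\mathbb Z+\frac12$ says that $q^2\ne1$.

**Lemma 5.** *Let $N$ be large. If $\chi_1=q$ and $\chi_2=1/(1-q^2)$, then $u_n=0$ and $c_n=c$ at the point $X$ given by (15).*

*Proof.* The exponents of (14) at $z=1$ are $\mu/2$ and $1-\mu/2$. So $M$ has the distinct eigenvalues $q$ and $q^{-1}$.

The condition $\chi_1=q$ says that $(M-q)\Psi_-$ is a multiple of $\psi_0$. This vector also lies in the $q^{-1}$-eigenspace of $M$. But $\psi_0$ is not an eigenvector, since $[\psi_0,M\psi_0]\ne0$. Hence $\Psi:=\Psi_-$ satisfies $M\Psi=q\Psi$.

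Let $\psi=T\Psi$. By Lemma 4, $\psi$ and $\Psi$ form a basis. Since $\det M=1$, we have $M\psi=q^{-1}\psi+\delta\Psi$ for some $\delta$. The difference $\psi-\Psi$ has no $z^{-n}$ term, so we may take $\psi_0=\psi-\Psi$. Substitution gives
$$\chi_2=\frac1{1-q^2+q\delta}.$$
Thus $\delta=0$.

So $\psi$ is $(1-z)^{1-\mu/2}$ times a holomorphic function near $1$. Since $\psi=T\Psi$, it is $(1+z)^{\mu/2}$ times a holomorphic function near $-1$. Therefore $\phi=e^{-\xi}\psi$ is holomorphic at $\pm1$, and $\phi(1)=0$. By (13),
$$Xe^{-\xi}\varphi_1=\phi'+\Big(X+\frac nz+\frac\mu{1-z}\Big)\phi$$
is also holomorphic at $\pm1$. Finally, the continuation of $\psi$ to $-D$ decays as $Xz\to-\infty$.

Lemma 2 now applies. We have $P_n(1)=0$ because $\phi(1)=0$, and then $P_{n-1}(1)\ne0$ by (6). So $u_n=0$. ∎

### Step 3. Locating a zero

Now let $Y$ be close to $Y_0$ and let $h=h(Y)$. Because $I_1$ and $I_2$ are imaginary, we can make $\theta_1,\theta_2$ in (4) bounded by adding multiples of $2\pi i$. This changes $\tau_n$ only by an element of $\mathbb Z\Omega_1+\mathbb Z\Omega_2$.

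Let $\mathcal L$ be the Jacobian matrix of $(I_1,I_2)$ with respect to $(Y,h)$. By (2), $(ds/d\tau)^2=4s^3+\cdots$. So $s$ is, up to translations, the Weierstrass function with periods $\Omega_1,\Omega_2$. By (12) and Legendre's relation,
$$\partial_hI_j=\frac{\Omega_j}{2Y},\qquad \Omega_2\,\partial_YI_1-\Omega_1\,\partial_YI_2=2\pi i .$$
The sign uses $\operatorname{Im}(\Omega_2/\Omega_1)>0$. So $\mathcal L$ is invertible. The vector $\zeta^0=\mathcal L^{-1}(\theta_1,\theta_2)^T$ is bounded, and its first component is $\tau_n-y$.

Apply Lemma 4 at the parameters $(Y,h)+\zeta/N$, where $\zeta\in\mathbb C^2$ and $|\zeta-\zeta^0|\le1$. By Taylor's formula, the hypotheses of Lemma 5 hold if
$$\mathcal L\zeta+\varepsilon(\zeta)=(\theta_1,\theta_2)^T,$$
where $\varepsilon$ is a continuous function of size $O(1/N)$. Brouwer's theorem, applied to $\zeta\mapsto\zeta^0-\mathcal L^{-1}\varepsilon(\zeta)$, gives a solution $\zeta=\zeta^0+O(1/N)$. By Lemma 5 and (15), there is a point $X_0$ such that
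$$X_0=nY+\tau_n+O(1/n),\qquad u_n|_{X_0}=0,\qquad \frac{c_n}{n}\Big|_{X_0}=\frac hY+O(1/n). \tag{17}$$

### Step 4. Following the flow

Put $X=X_0+\tau$ and $p=c_n/n$. For bounded $\tau$, the system (8) is polynomial in $(u,p)$. Its coefficients are within $O(1/n)$ of those of
$$Yu'=Y(1-u^2)-2u-2pu^2,\qquad Yp'=2p\big(1+(Y+p)u\big). \tag{18}$$
Consider the solution of (18) that starts at $(0,h/Y)$. It conserves
$$Yp(1-u^2)-2pu-p^2u^2=h. \tag{19}$$
Eliminating $p$ gives (3), so its first component is $U$.

Eliminating $u$ instead, and putting $s=1+p/Y$, gives $(Ys')^2=4(1-s)Q(s)$. Also $s'(0)\ne0$, since $h\neq0$. So $p$ is a nonconstant elliptic function with periods $\Omega_1,\Omega_2$. By the second equation in (18), $U$ is elliptic with the same periods. By the first, $p$ is finite away from the zeros and poles of $U$.

The poles of $(U,p)$ form a discrete set that varies continuously with $Y$ and omits $0$. So $0$ can be joined to any permitted point $2w-\tau_n$ by a path of bounded length that stays a fixed distance from this set. Along that path, (17) and Gronwall's inequality give $u_n=U(\tau)+O(1/n)$.

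The point $x=ny+w$ corresponds to $\tau=2w-\tau_n+O(1/n)$. This proves the first formula of Theorem B. The second follows from $u_n(-x;-m)=1/u_n(x;m)$, which holds because both sides are rational solutions of the same equation with limit $1$ at infinity. ∎

## Appendix. Agreement with the formula of Bothner and Miller

This appendix only translates notation. Nothing above depends on it.

**The integration constant.** Set $4C=1-2y^2-h$ and $\lambda=-iu$. With $\tau=2w$, equation (3) becomes the equation $(d\lambda/dw)^2=16y^{-2}P(\lambda;y,C)$ of [1].

Let $S(u)^2$ be the quartic in (3). The Boutroux differential of [1] is $\varpi=-\frac Y4S\,du/u^2$. The curve (19) is birational to both the quartic curve and the cubic curve (2). On it,
$$u\,dp=-2\omega-\frac{ds}s,\qquad p\,du=2\varpi-\frac{du}u+\text{exact}.$$
So the periods of $\varpi$ and $\omega$ agree modulo $\pi i$, and the two Boutroux conditions coincide.

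For small $y>0$, the branch $C(y)$ of [1] is real and $O(y)$, so $h>0$ there. By Proposition 3, it is our branch.

**The theta quotient.** From here on, $A$ (the Abel map), $B$, $\kappa$, $\nu$, $\tilde\gamma$ and $K_j$ have their meanings from [1, §4]. We write $\hat\eta=-iK_2+K_1B/(2\pi)$ for the quantity called $\eta$ there. The approximation $\dot u_n$ of [1] depends on $w$ through
$$s_n=-\log(-2\cos\pi m)-\tilde\gamma-i\nu w-n\hat\eta .$$
As a function of $t=s_n-A(\kappa)$, it is elliptic, with simple zeros at $\pm A(\infty)$ and simple poles at $\pm A(0)$. It equals $i/\kappa$ when $s_n=0$. Hence $\dot u_n=i/\lambda(t)$, where $\lambda(t)$ inverts the Abel map.

Once the Boutroux condition is dropped, both this expression and $U(2w-\tau_n)$ are analytic in $(Y,h)$. So it suffices to compare them for real $Y,h>0$.

The roots of $S^2$ are then $-1/\alpha<-1/\beta<0<\alpha<\beta$. The cuts of [1] are $[-1/\alpha,-1/\beta]$ and $[\alpha,\beta]$, and $S(0)=1$. Let $T_0,T_1,T_2$ be the integrals of $du/|S|$ over $(0,\alpha)$, $(\alpha,\beta)$ and $(\beta,\infty)$. The definitions give
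$$\Omega_1=2iT_1,\qquad \Omega_1+\Omega_2=-2(T_0+T_2),$$
$$dA=\frac\pi{T_1}\frac{du}S,\qquad \nu=\frac{2\pi i}{T_1},\qquad B=-\frac{2\pi(T_0+T_2)}{T_1}.$$
The differential equation in (3) is invariant under $U\mapsto-1/U$. So $\dot u_n$ solves it in the variable $2w$, and it has a zero of slope $1$ at $t=-A(\infty)$. Thus $\dot u_n=U(2w-\tau^*)$, where $\tau^*$ is the value of $2w$ at which $s_n=A(\kappa)-A(\infty)$.

**The phase.** Put $\Delta=(I_2\Omega_1-I_1\Omega_2)/(2\pi i)$. We need four evaluations.

1. The period comparison above gives $iK_1=-I_1$, since both vanish as $h\to0$. It also gives $iK_2\equiv-I_1-I_2 \pmod{2\pi i}$, since both have imaginary part $\pm\pi$. So $T_1\hat\eta/\pi\equiv\Delta\pmod{\Omega_1}$.

2. Integrating $\log u\,du/S$ around the upper half-plane gives $\int_\alpha^\beta\log u\,du/|S|=\frac\pi2(T_0-T_2)$. Inserting this in the definition of $\tilde\gamma$ gives $T_1\tilde\gamma/\pi=-m(T_0+T_2)-T_2$.

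3. The Möbius map $\arctan u\mapsto\arctan\alpha+\arctan\beta-\arctan u$ preserves $|du/S|$. It sends $\alpha$ to $\beta$ and $0$ to $i\kappa$. So $A(\kappa)-A(\infty)=\pi(T_2-T_0)/T_1$.

4. In the coordinate $\tau$, the poles of $\varpi$ are $0$, $2T_0$ and $T_0\pm T_2+iT_1$. The residues of $\tau\varpi$ at these points sum to $T_2-T_0-Y$. Integrating around a period rectangle with left side on $\operatorname{Re}\tau=-T_2$ shows that this sum is $\operatorname{Re}\Delta$. Also $\operatorname{Im}\Delta=T_1$, because $\operatorname{Im}(I_1+I_2)=\pi$.

By evaluations 1–3 and by (4), modulo periods,
$$\tau^*=n\Delta-T_0-m(T_0+T_2)+\frac{T_1}\pi\log(-2\cos\pi m),$$
$$\tau_n=y+N\Delta-\mu(T_0+T_2)+\frac{T_1}\pi\log(2i\cos\pi m).$$
The difference is $\frac12(Y+\Delta+T_0-T_2-iT_1)$, which vanishes by evaluation 4.

Hence $\dot u_n(y,w;m)=U(2w-\tau_n)$. The sets excluded in [1, Theorem 2] are neighbourhoods of the zeros and poles of this function, as in Theorem B.
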